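\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf Polynomial Inapproximability of Linear Index Coding\\ in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In index coding, a sender broadcasts to $n$ receivers whose side information is described by a graph. The best known efficient algorithm approximates the optimal rate, linear or not, to within a factor of $O(n/\log^2 n)$.

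We prove that for linear codes in characteristic zero, a polynomial factor is unavoidable even with unlimited running time. There is a constant $c>0$ such that no algorithm approximates the optimal linear rate over $\R$ or $\C$ to within a factor of $n^c$. This rate is the fractional Haemers bound of the graph, and it governs linear schemes for topological interference management. The proof starts from the recent undecidability of linear system games, and amplifies a constant gap to a polynomial one by a product along expander walks that is sound against codes of every block length.

We also show that the index coding rate of a quasi-line graph, for arbitrary codes, equals its fractional clique cover number. It is thus computable exactly in polynomial time, which improves on the factor $2$ of Chawin and Haviv (2024).
\end{abstract}

\section{Introduction}

An instance of index coding~\cite{BK,BBJK} is given by a graph $G$ on $n$ vertices. A sender holds a message $x_v$ for every vertex $v$. The receiver at $v$ wants $x_v$ and already knows the messages of its neighbors. The \emph{index coding rate} $\beta(G)$ is the infimum, over all codes and message lengths, of the broadcast length divided by the length of one message.

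Most known codes are linear. A \emph{linear index code} over a field $\F$, of block length $t$ and length $k$, consists of matrices $U_v\in\F^{k\times t}$ and $Y_v\in\F^{t\times k}$ such that
\[
Y_vU_v \text{ is invertible for all } v,\qquad Y_uU_v=0 \text{ for all distinct non-adjacent } u,v .
\]
The sender transmits $\sum_v U_vx_v$, and the receiver at $v$ applies $Y_v$ and subtracts what it knows. The \emph{linear rate} $\beta_\F(G)$ is the infimum of $k/t$. It is also called the fractional Haemers bound~\cite{BC}, and its restriction to $t=1$ is the minrank. With $\alpha$ and $\overline\chi$ denoting the independence and clique cover numbers, we have
\[ \alpha(G)\le\beta(G)\le\beta_\F(G)\le\overline\chi(G). \]

All fields of characteristic zero have the same linear rate $\beta_\C$, by the Nullstellensatz and restriction of scalars. It is the best rate of a scheme that, with fixed $t$ and $k$, can be implemented in infinitely many characteristics. Clique covers and their fractional and local variants are schemes of this kind. Moreover, $1/\beta_\C$ is the symmetric number of degrees of freedom that linear schemes achieve in topological interference management~\cite{Jafar}.

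Improving on Blasiak, Kleinberg, and Lubetzky~\cite{BKL13}, Chawin and Haviv~\cite{CH24} showed that every quantity between $\alpha$ and $\overline\chi$ can be efficiently approximated to within a factor of $O(n/\log^2n)$, and to within a factor of $2$ on quasi-line graphs. They asked whether these factors can be improved. The hardness results that they survey give only constant factors, and only for bounded block length~\cite{LS,CH23}.

\subsection{Our Contribution}

\subsubsection{A polynomial gap that no algorithm can close}

Our main result is the following.

\begin{theorem}\label{thm:main}
There exist a constant $c>0$ and an algorithm that given a Turing machine outputs a graph $G$ on $n$ vertices and an integer $k_0$ such that
\begin{enumerate}
\item if the machine halts, then $\alpha(G)=\beta(G)=\beta_\C(G)=k_0$, and
\item otherwise, $\beta_\C(G)\ge n^c\cdot k_0$.
\end{enumerate}
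In particular, for some $c'>0$, no algorithm approximates $\beta_\C$ to within a factor of $n^{c'}$.
\end{theorem}
\noindent
The theorem needs no complexity assumption. It shows that the factor of~\cite{CH24} for $\beta_\C$ is optimal up to the constant in the exponent, among all algorithms. Since the existence of a complex code with given $t$ and $k$ is decidable, it also has the following consequence.

\begin{corollary}
For every computable function $f$ there is a graph $G$, on $n$ vertices, such that every complex linear index code for $G$ of block length at most $f(n)$ has rate at least $n^c\cdot\beta_\C(G)$.
\end{corollary}

The usual way to amplify a gap in index coding is the lexicographic product~\cite{BKL11}. It turns a constant gap on $N$ vertices into an exponent of order $1/\log N$, which tends to zero as the instance grows. We give an amplification whose exponent does not depend on $N$. It applies to the following objects.

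\begin{definition}\label{def:test}
A \emph{test graph} is a graph $X$ with a list of triangles of $X$, possibly with repetitions. It is \emph{orthogonal} if, for some $t\ge1$, its vertices can be assigned $t$-dimensional subspaces of $\R^{3t}$ so that adjacent vertices get orthogonal subspaces.

A \emph{representation} of $X$ consists of a nonzero finite-dimensional complex space $V$ and subspaces $W_x\subseteq V$ and $Z_x\subseteq V^*$, such that $Z_x$ vanishes on $W_y$ whenever $x$ and $y$ are adjacent. The \emph{defect} of a triangle $\{x,y,z\}$ is
\[ \codim(W_x+W_y+W_z)+\codim(Z_x+Z_y+Z_z). \]
The \emph{relative defect} of the representation is the average defect over the list, divided by $\dim V$.
\end{definition}

\begin{theorem}\label{thm:amp}
For every $\eta>0$ there exist $c>0$ and a polynomial-time algorithm that given a test graph outputs a graph $G$ on $n$ vertices and an integer $k_0$ with the following properties. If the test graph is orthogonal, then $\alpha(G)=\beta_\C(G)=k_0$. If all of its representations have relative defect larger than $\eta$, then $\beta_\C(G)\ge n^c\cdot k_0$.
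\end{theorem}

\begin{theorem}\label{thm:gap}
There exist $\eta>0$ and an algorithm that given a Turing machine outputs a test graph, which is orthogonal if the machine halts, and otherwise has no representation of relative defect at most $\eta$.
\end{theorem}
\noindent
Theorem~\ref{thm:main} follows by composing the two algorithms.

We stress what is not proved here. The lower bound in Theorem~\ref{thm:main} does not cover nonlinear codes or a fixed finite field, because both steps use inner products on the code space. Whether $\beta$ itself is hard to approximate to within a polynomial factor remains open. The constant $c$ is small, and we do not know whether it can be brought close to $1$.

\subsubsection{Quasi-line graphs}

A graph is \emph{quasi-line} if every neighborhood is a union of two cliques. For this family we settle the question of~\cite{CH24} for arbitrary codes. Let $\overline\chi_f$ denote the fractional clique cover number.

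\begin{theorem}\label{thm:quasi}
Every quasi-line graph $G$ satisfies $\beta(G)=\beta_\F(G)=\overline\chi_f(G)$ for every field $\F$, and this value can be computed in polynomial time.
\end{theorem}
\noindent
The proof is a short combination of a polyhedral theorem of Shepherd~\cite{Shepherd} with the known rate of powers of cycles~\cite{BKL13}.

\subsection{Related Work}

Chen~\cite{Chen} recently proved that it is undecidable whether $\beta$ lies strictly below a given integer. That reduction gives no computable gap. K\"uhne and Yashfe~\cite{KY} proved undecidability results for exact and approximate representations of matroids, using the von Staudt encoding that we also use. Uncomputability of capacity has been shown for Gaussian networks~\cite{Gauss}. We know of no published hardness of approximation for $\beta_\C$.

Our source of undecidability is the version of $\mathrm{MIP}^*=\mathrm{RE}$~\cite{MIP} for linear systems~\cite{LIN1,LIN2}. It concerns unitary matrices and the Hilbert--Schmidt norm, whereas a code yields arbitrary matrices and the rank metric. These two kinds of approximation are also compared in the construction of groups that are not linear sofic over $\C$~\cite{NLS}. We need a comparison that is uniform over all instances, and prove one from scratch. It builds on the angle criterion for property~(T)~\cite{DJ,EJ} and on Kassabov's expanders from matrix rings~\cite{Kassabov}.

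Products along expander walks were introduced for cliques in~\cite{AFWZ} (see also~\cite{Zuck}). To analyze them against linear codes, we combine a scaling argument in the style of~\cite{Forster,BCCT,DH} with the entropy argument behind bounds on quantum random access codes~\cite{Nayak}.

\subsection{Outline}
Section~\ref{sec:amp} proves Theorem~\ref{thm:amp}. Section~\ref{sec:rank} obtains an undecidable gap for matrix equations in the rank metric, and Section~\ref{sec:graphs} converts it into Theorem~\ref{thm:gap}. Section~\ref{sec:quasi} proves Theorem~\ref{thm:quasi}.

Throughout, for a $d\times d$ matrix $A$ we write $\tau(A)=\tr(A)/d$, $\|A\|_2^2=\tau(A^*A)$, and $\rk(A)=\mathrm{rank}(A)/d$. The operator norm is denoted by $\|A\|$.

\section{Gap Amplification along Expander Walks}\label{sec:amp}

We say that subspaces $(A_w)_{w\in\Omega}$ of a complex space $V$ \emph{span it with multiplicity $T>0$} if
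\[ \sum_w\dim\big((A_w+S)/S\big)\ge T\cdot\dim(V/S)\qquad\text{for every subspace } S\subseteq V . \]

\begin{lemma}\label{lem:scale}
If $(A_w)$ span $V$ with multiplicity $T$, then there are an inner product on $V$ and positive semidefinite operators $E_w$, with image in $A_w$, such that $\sum_wE_w=I$ and $\|E_w\|\le2/T$.
\end{lemma}

\begin{proof}
Start with any inner product. Let $B\succeq I$ have orthonormal eigenvectors $b_1,\dots,b_d$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_d\ge1$. By Cauchy--Binet, the compression of $B$ to $A_w$ has determinant
\[ \det(B|_{A_w})=\sum_J|\Delta_J(A_w)|^2\prod_{i\in J}\lambda_i, \]
where the $\Delta_J$ are the normalized Pl\"ucker coordinates in this basis.

Call a tuple $(J_w)$ admissible if $\sum_w|J_w\cap[i]|\ge Ti$ for all $i\le d$. Summation by parts then gives $\prod_w\prod_{i\in J_w}\lambda_i\ge(\det B)^T$. The lexicographically first sets $J_w$ with $\Delta_{J_w}(A_w)\ne0$ are admissible, by the hypothesis for $S=\mathrm{span}(b_{i+1},\dots,b_d)$. So the maximum of $\prod_w|\Delta_{J_w}(A_w)|^2$ over admissible tuples is a positive continuous function of the orthonormal basis. By compactness, it is at least some $\kappa>0$. Hence $\prod_w\det(B|_{A_w})\ge\kappa(\det B)^T$.

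It follows that $\sum_w\ln\det(B|_{A_w})-\frac T2\ln\det B$ attains a minimum on $\{B\succeq I\}$. Use the minimizer as the inner product, and let $P_w$ be the orthogonal projection onto $A_w$. The derivative in every positive semidefinite direction is nonnegative, which says that $P=\sum_wP_w\succeq\frac T2I$. The operators $P^{-1/2}P_wP^{-1/2}$ sum to $I$, have norm at most $2/T$, and have image in $P^{-1/2}A_w$. Transporting them and the inner product by $P^{1/2}$ completes the proof.
\end{proof}

There is a constant $D$ such that for all large $N$ one can efficiently construct a $D$-regular graph on $[N]$ whose nontrivial normalized eigenvalues are at most $1/2$ in absolute value~\cite{Alon}. From now on, $\Omega$ is the set of walks $w=(w_1,\dots,w_L)$ in this graph. The next lemma says that if the walks span a space with high multiplicity, then the walks through one vertex at one time nearly span it.

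\begin{lemma}\label{lem:walk}
Let $0<\gamma\le1/2$ and $L\ge1/\gamma$, and suppose that $(A_w)_{w\in\Omega}$ span $V$ with multiplicity $T\ge2^{-\gamma L}|\Omega|$. For $j\in[L]$, let $A_{w,j}\subseteq A_w$ have codimension at most $c_w$ in $A_w$. Then for uniform $j\in[L]$ and $q\in[N]$,
\[ \E_{j,q}\ \codim\sum_{w:\,w_j=q}A_{w,j}\ \le\ 64\gamma\dim V+\frac4T\sum_wc_w . \]
\end{lemma}

\begin{proof}
Take $E_w$ from Lemma~\ref{lem:scale}, and put $\rho=|\Omega|E_w$ for a uniform walk $w$. Then $\E\rho=I$ and $\|\rho\|\le2^{\gamma L+1}$, so $h:=\E\,\tau(\rho\ln\rho)\le2\gamma L$. Define
\[ \rho_j=\E[\rho\mid w_1,\dots,w_j],\qquad \sigma_j=\E[\rho\mid w_j,w_{j+1}],\qquad u_j(q)=\E[\rho\mid w_j=q]^{1/2}. \]

The relative entropy $\mathrm D(A,B)=\tau(A\ln A-A\ln B-A+B)$ is jointly convex. It is at least $\|\sqrt A-\sqrt B\|_2^2$, by Klein's inequality and the corresponding scalar bound. Since $(\rho_j)$ is a martingale with mean $I$, the sum of $\E\,\mathrm D(\rho_{j+1},\rho_j)$ over $j<L$ telescopes to at most $h$. Given $(w_j,w_{j+1})$, the mean of $\rho_{j+1}$ is $\sigma_j$, and by the Markov property the mean of $\rho_j$ is $u_j(w_j)^2$. Joint convexity gives
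\[ \sum_{j<L}\E\|\sqrt{\sigma_j}-u_j(w_j)\|_2^2\le h . \]
Reversing time gives the same bound with $u_{j+1}(w_{j+1})$ in place of $u_j(w_j)$. Therefore $\sum_{j<L}\E\|u_j(w_j)-u_{j+1}(w_{j+1})\|_2^2\le4h$. By the eigenvalue bound, the $j$th term is at least $\frac12(\Var u_j+\Var u_{j+1})$. Hence $\sum_j\Var u_j\le8h$.

Let $\mu_j=\E_qu_j(q)$. As $\E_qu_j(q)^2=I$, we have $I-\mu_j^2=\E_q(u_j(q)-\mu_j)^2$. So $0\preceq\mu_j\preceq I$ and $\|I-\mu_j\|_2^2\le\tau(I-\mu_j^2)=\Var u_j$. We conclude that
\[ \E_{j,q}\|u_j(q)-I\|_2^2\le16h/L\le32\gamma . \]

Finally, let $\Pi$ be the orthogonal projection onto the complement of $\sum_{w_j=q}A_{w,j}$. If $w_j=q$, then $\Pi E_w\Pi$ has rank at most $c_w$, so its trace is at most $2c_w/T$. Thus
\[ \tau(\Pi)\le2\|I-u_j(q)\|_2^2+2\|\Pi u_j(q)\|_2^2\le2\|I-u_j(q)\|_2^2+\frac{4N}{T\dim V}\sum_{w:\,w_j=q}c_w . \]
Averaging over $j$ and $q$ proves the lemma.
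\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
Index the triangles of the list by $[N]$, repeating the list if $N$ is too small. Put $\gamma=\min(\eta,1)/200$, $L=\lceil\log_2N+1/\gamma\rceil$, and $k_0=3^L$.

The vertices of $G$ are the pairs $v=(w,a)\in\Omega\times[3]^L$. Let $x_j(v)$ be the $a_j$th vertex of the triangle $w_j$. Two distinct vertices $u,v$ are \emph{non-adjacent} in $G$ exactly when $x_j(u)$ and $x_j(v)$ are adjacent in $X$ for some $j$. The vertices with a common walk form an independent set, so $\alpha(G)\ge k_0$. Also $n\le(6D)^L$, which is polynomial in $N$.

Suppose that the test graph is orthogonal, and let the columns of $O_x\in\R^{3t\times t}$ be an orthonormal basis of the subspace of $x$. Then $U_v=\bigotimes_jO_{x_j(v)}$ and $Y_v=U_v^{\mathsf T}$ form a code of rate $3^L$, as required.

Conversely, suppose that $G$ has a complex code of block length $t$ and length $k\le2^{\gamma^2L/2}m$, where $m=3^Lt$. We construct a representation of relative defect at most $\eta$. This proves the theorem with $c=\gamma^2/(2\log_2(6D))$.

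Let $\mathcal U_w\subseteq\C^k$ be spanned by the columns of the matrices $U_{(w,a)}$, and let $\mathcal Y_w\subseteq(\C^k)^*$ be spanned by the rows of the matrices $Y_{(w,a)}$. These spaces have dimension $m$, and the pairing between them is nondegenerate. A \emph{trimming} is a choice of subspaces $A_w\subseteq\mathcal U_w$ and $B_w\subseteq\mathcal Y_w$. Its loss $\ell$ is the sum of all their codimensions, and its rank $r$ is the rank of the pairing between $\sum_wA_w$ and $\sum_wB_w$. Define
\[ \Psi(T)=\min_{\text{trimmings}}\ (\ell/T+r). \]
Clearly $\Psi(T)\le k$. Restricting the pairing to one walk and averaging gives $r\ge m-\ell/|\Omega|$, so $\Psi(T)\ge m$ for $T\le|\Omega|$.

There are at least $\gamma L/2$ values $T=|\Omega|/2^i$ with $1\le i\le\gamma L$. One of them therefore satisfies $\Psi(T)\le2^\gamma\Psi(2T)$. Fix this $T$ and an optimal trimming for it. Then $\ell/T+r\le(1+\gamma)(\ell/2T+r)$, which yields
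\begin{equation}\label{eq:loss}
\ell\le4\gamma Tr .
\end{equation}
In particular $r>0$. Let $V$ be the quotient of $\sum_wA_w$ by the vectors on which all $B_w$ vanish. Then $\dim V=r$, and $\sum_wB_w$ maps onto $V^*$.

The images of the $A_w$ span $V$ with multiplicity $T$. Indeed, for $S\subseteq V$, intersecting every $A_w$ with the preimage of $S$ lowers the rank by at least $\dim(V/S)$. By optimality, it raises the loss by at least $T\dim(V/S)$. Symmetrically, the images of the $B_w$ span $V^*$ with multiplicity $T$.

For $j\in[L]$, decompose $\mathcal U_w=\bigoplus_{b\in[3]}\mathcal U_{w,j,b}$ according to the value $b$ of $a_j$. The subspace $\bigoplus_b(A_w\cap\mathcal U_{w,j,b})$ has codimension at most $3\dim(\mathcal U_w/A_w)$ in $A_w$. For a vertex $x$ of $X$, let $W_x\subseteq V$ be spanned by the images of the spaces $A_w\cap\mathcal U_{w,j,b}$ for which $x$ is the $b$th vertex of $w_j$. Define $Z_x\subseteq V^*$ from the $B_w$ in the same way. By the definition of $G$, this is a representation of $X$ for each $j$. Apply Lemma~\ref{lem:walk} in $V$ and in $V^*$. By~\eqref{eq:loss}, the defect averaged over $j$ and over the triangles is at most
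\[ 128\gamma r+12\ell/T\le176\gamma r\le\eta r . \]
Some $j$ thus gives the desired representation.
\end{proof}

\section{Matrix Equations in the Rank Metric}\label{sec:rank}

In a \emph{linear system game}, the referee samples an equation $\prod_{i\in S}x_i=b$ over $\{\pm1\}$ and an index $i\in S$, from a given rational distribution. One player must return a satisfying assignment to $S$, the other a value for $x_i$, and the answers must agree.

\begin{theorem}[\cite{LIN1,LIN2}]\label{thm:lin}
There exist $s<1$ and an algorithm that given a Turing machine outputs a linear system game. If the machine halts, the game has a perfect finite-dimensional entangled strategy. Otherwise its entangled value is at most $s$.
\end{theorem}

\begin{corollary}\label{cor:lin}
There exist $\delta_0>0$ and an algorithm that given a Turing machine outputs a list of equations $u=\pm1$, where each $u$ is a product of at most three variables. If the machine halts, the equations have a solution in Hermitian involutions of finite dimension. Otherwise, every assignment of such matrices satisfies $\E\|u\mp I\|_2^2\ge\delta_0$.
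\end{corollary}

\begin{proof}
For each equation $(S,b)$ of the game, add variables $y_J$ for $J\subseteq S$. Sample $(S,b,i)$ as the referee does and $J$ uniformly, and list both $y_Jy_{J\triangle\{i\}}x_i=1$ and $y_Jy_{J\triangle S}=b$. A perfect strategy gives a solution in which the variables of each equation commute~\cite{CM}, and we can take $y_J=\prod_{i\in J}x_i$.

Conversely, given Hermitian involutions, put $\hat y(\chi)=\E_J\chi(J)y_J$ for $\chi\in\{\pm1\}^S$, where $\chi(J)=\prod_{i\in J}\chi_i$. We have $\E_Jy_Jy_{J\triangle J'}=\sum_\chi\chi(J')\hat y(\chi)^2$ for all $J'$. In particular, $\{\hat y(\chi)^2\}$ is a measurement. On a maximally entangled state, let one player use it and the other measure $x_i^{\mathsf T}$. The same identity bounds their losing probability by $O(\E\|u\mp I\|_2^2)$.
\end{proof}

The goal of this section is to replace unitary matrices by invertible ones, and the norm by the rank.

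\begin{theorem}\label{thm:rank}
There exist $\delta>0$ and an algorithm that given a Turing machine outputs a list of equations $u=\pm1$, where the $u$ are group words of bounded length. If the machine halts, the equations have a solution in real orthogonal matrices. Otherwise, every assignment of invertible complex matrices satisfies $\E\rk(u\mp I)>\delta$.
\end{theorem}

\subsection{The equations}

Let $x_1,\dots,x_m$ be the variables of Corollary~\ref{cor:lin}, and let $p$ be a large prime constant. Put $R=M_{2m}(\F_p\langle x_1,\dots,x_m\rangle)$. Let $P,Q\in M_m(\F_p)$ be the cyclic shift and the first diagonal matrix unit, which generate $M_m(\F_p)$. Define $\F_p$-subspaces of $R$ by
\[
\Lambda_0=\mathrm{span}\left\{I,\ \begin{pmatrix}P&0\\0&P\end{pmatrix},\ \begin{pmatrix}Q&0\\0&Q\end{pmatrix},\ \begin{pmatrix}0&\mathrm{diag}(x_1,\dots,x_m)\\0&0\end{pmatrix}\right\},\qquad \Lambda=\Lambda_0+M_2(\F_p)\otimes I_m .
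\]
Write $e_{ij}(r)\in\mathrm{GL}_3(R)$ for the elementary matrices. For $i\in\Z/3$, let
\[ K_i=e_{i,i+1}(\Lambda),\qquad K_i^0=e_{i,i+1}(\Lambda_0),\qquad H_i=\langle K_i,K_{i+1}\rangle,\qquad F=\langle K_1^0,K_2^0,K_3^0\rangle . \]
Since $\dim\Lambda\le7$, we have $|H_i|\le p^{63}$, independently of $m$. The ring generated by $\Lambda_0$ is finite, because its elements are block upper triangular with constant diagonal blocks and linear forms in the corner. So $F$ is finite. By taking commutators, $F$ contains $e_{12}(r)$ for every $r$ in this ring. In particular it contains
\[ f_i=e_{12}\begin{pmatrix}0&x_iI_m\\0&0\end{pmatrix},\qquad i\in[m]. \]

View $\mathrm{GL}_3(R)$ as a group of $6\times6$ matrices with $m\times m$ blocks. Every fixed element of $\mathrm{SL}_6(\Z)$ is then represented by a word in $K_1\cup K_2\cup K_3$ whose length is independent of $p$ and $m$. Conjugating $f_i$ by signed permutations puts $\pm x_i$ in any off-diagonal position. If $x^2=1$, then
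\[ \begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-x&1\end{pmatrix}\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}=\begin{pmatrix}x&0\\0&x\end{pmatrix}. \]
So there is a word $\omega_i$ in a letter $t_i$ and in $K_1\cup K_2\cup K_3$, of length independent of $p$ and $m$, that evaluates to $x_iI_{6m}$ when $t_i=f_i$ and $x_i^2=1$.

Our variables are the elements of $H_1\cup H_2\cup H_3$, a separate variable $[g]$ for each $g\in F$, and $t_1,\dots,t_m$. Using repetitions, we give equal weight to four families of equations:
\begin{enumerate}
\item[(E1)] The multiplication tables of $H_1,H_2,H_3$.
\item[(E2)] $[g]\,s=[gs]$, for uniform $g\in F$, $i\in\Z/3$, and $s\in K_i^0$.
\item[(E3)] $[g]\,t_i=[gf_i]$, for uniform $g\in F$ and a random variable $x_i$ of a random equation of Corollary~\ref{cor:lin}.
\item[(E4)] A random equation of Corollary~\ref{cor:lin} with each $x_i$ replaced by $\omega_i$, together with $\omega_i^2=1$ for its variables.
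\end{enumerate}

We need the following standard estimates (see~\cite{DJ,EJ}). In a unitary representation, $P_K$ denotes the projection onto the vectors fixed by $K$.

\begin{lemma}\label{lem:angle}
Let $\eps=p^{-1/2}\le1/4$.
\begin{enumerate}
\item In every unitary representation of $H_i$, we have $\|P_{K_i}P_{K_{i+1}}-P_{H_i}\|\le\eps$.
\item Every function $g\mapsto R_g$ from $F$ to a Hilbert space satisfies $\Var R\le3\,\E\|R_g-R_{gs}\|^2$, with $g$ and $s$ as in (E2).
\end{enumerate}
\end{lemma}

\begin{proof}
Commutators are central in $H_i$. In an irreducible representation, either they act trivially and the difference is $0$, or some $a\in K_i$ and $b\in K_{i+1}$ commute up to a primitive $p$th root of unity. In the latter case $P_{H_i}=0$ and $P_{\langle a\rangle}P_{\langle b\rangle}P_{\langle a\rangle}=P_{\langle a\rangle}/p$, which gives the first item.

The same bound holds for the groups $K_i^0$. By the normal form of a pair of projections, $Q_i=I-P_{K_i^0}$ satisfy $Q_iQ_j+Q_jQ_i\succeq-\eps(Q_i+Q_j)$. Hence $\mathcal L=\sum_iQ_i$ satisfies $\mathcal L^2\succeq(1-2\eps)\mathcal L$. On functions on $F$, its kernel consists of the constants, and $\E\|R_g-R_{gs}\|^2=\frac23\langle R,\mathcal LR\rangle$.
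\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

Suppose that the machine halts. The solution in Corollary~\ref{cor:lin} generates, together with $-I$, a finitely generated linear group. By Malcev's theorem, this group has a finite quotient $\Gamma$ in which $-I$ maps to some $z\ne1$. The finite ring $\mathcal A=\F_p[\Gamma]/(z+1)$ is nonzero, and in it the $x_i$ are involutions satisfying the equations of the corollary. Hence (E1)--(E4) hold in the finite group $\mathrm{GL}_{6m}(\mathcal A)$, with $[g]=g$ and $t_i=f_i$. Let this group act on the real functions $f$ on it with $f(-g)=-f(g)$. The action is orthogonal, and $-1$ acts as $-I$. This gives the required solution.

Now let $\phi$ be an assignment of invertible complex matrices with average error at most $\delta$. We show that the second case of Corollary~\ref{cor:lin} cannot hold if $p$ is large and $\delta$ is small. Below, $o(1)$ denotes a quantity that tends to $0$ when first $\delta\to0$ and then $p\to\infty$, uniformly in the machine and the dimension. ``Most'' means with probability $1-o(1)$.

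An invertible matrix is \emph{nearly unitary} if it equals $U+B+C$ with $U$ unitary, $\|B\|=o(1)$, and $\rk C=o(1)$. This property is preserved by inverses and by products of bounded length.

\paragraph{Step 1: after a change of basis, all $\phi(s)$ with $s\in K_1\cup K_2\cup K_3$ are nearly unitary.}
The common kernel of the matrices $\phi(g)\phi(h)-\phi(gh)$, for $g,h\in H_i$, is invariant under $\phi(H_i)$. By (E1), its relative codimension is $O_p(\delta)$. Extending trivially on a complement, we obtain exact representations $\pi_i$ of $H_i$ with $\rk(\pi_i(g)-\phi(g))=O_p(\delta)$.

For a finite matrix group $K$, put $\Av_K(B)=\E_{g\in K}\,g^*Bg$. Let $K$ range over the six groups $\pi_i(K_i)$ and $\pi_i(K_{i+1})$, and consider the function
\[ \sum_K\big(\ln\det\Av_K(B)-\ln\det B\big) \]
on positive definite matrices. It is nonnegative, by the concavity of $\ln\det$. Hence its gradient, in the complete invariant metric, is arbitrarily small at some $B$. Change basis so that this $B$ is $I$, and put $\rho_K=\Av_K(I)^{-1}$. As $g\rho_Kg^*=\rho_K$ for $g\in K$, we have $\tau(\rho_K)=1$, and the gradient equals $\sum_K\rho_K-6I$. We may therefore assume that
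\begin{equation}\label{eq:balance}
\Big\|\sum_K\rho_K-6I\Big\|\le\delta,\qquad\text{and so}\qquad 0\preceq\rho_K\preceq7I .
\end{equation}

Fix $i$, and write $H,K,K'$ for the images of $H_i,K_i,K_{i+1}$ under $\pi_i$. We claim that
\begin{equation}\label{eq:corr}
\tau(\rho_K\rho_{K'})\ge1-O(\eps),\qquad\eps=p^{-1/2}.
\end{equation}
Put $B=\Av_H(I)^{-1}$. The map $g\mapsto B^{-1/2}gB^{1/2}$ is a unitary representation of $H$. Denote its averaging maps by $\widetilde\Av$, and note that they are orthogonal projections for $\|\cdot\|_2$. With $a=\widetilde\Av_K(B)$ and $a'=\widetilde\Av_{K'}(B)$, we have
\[ \widetilde\Av_H(B)=I,\qquad\rho_K=B^{1/2}a^{-1}B^{1/2},\qquad\rho_{K'}=B^{1/2}a'^{-1}B^{1/2}. \]
By~\eqref{eq:balance}, $B\preceq7a$ and $B\preceq7a'$, so $B\preceq49\,\widetilde\Av_K\widetilde\Av_{K'}(B)$. Lemma~\ref{lem:angle} gives $\|B\|_2\le49(1+\eps\|B\|_2)$, hence $\|B\|_2\le98$ for large $p$. The same lemma then gives $\tau(aa')\le1+98^2\eps$. By Cauchy--Schwarz,
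\[ 1=\tau(B)^2=\tau\big(a^{-1/2}Ba'^{-1/2}\cdot a'^{1/2}a^{1/2}\big)^2\le\tau(\rho_K\rho_{K'})\,\tau(aa'), \]
and~\eqref{eq:corr} follows.

Each $K_i$ contributes two of the six matrices $\rho_K$. They differ in relative rank $O_p(\delta)$ and have norm at most $7$, so they are $o(1)$-close in $\|\cdot\|_2$. Call one of them $\rho_i$. By~\eqref{eq:balance}, $\|\sum_i(\rho_i-I)\|_2=o(1)$. By~\eqref{eq:corr}, the inner product of any two of the three summands is at least $-o(1)$. Expanding the square gives $\|\rho_i-I\|_2=o(1)$ for every $i$. So $\rho_K^{\pm1/2}$ are nearly unitary. As $\rho_K^{-1/2}g\rho_K^{1/2}$ is unitary for $g\in K$, Step 1 is proved.

\paragraph{Step 2: $\phi(t_i)$ is nearly unitary for most $i$, distributed as in (E3).}
Write $A_g=\phi([g])$. The function $\E_g\ln\det(B+A_gA_g^*)-\frac12\ln\det B$ tends to infinity when an eigenvalue of $B$ tends to $0$ or $\infty$, so it has a minimizer $B$. Replace every $A_g$ by $B^{-1/2}A_g$, which leaves the errors in (E2) and (E3) unchanged. The vanishing of the gradient now reads
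\[ \E_gR_g=\tfrac12I,\qquad\text{where } R_g=(I+A_gA_g^*)^{-1}. \]

By (E2) and Step 1, for most $(g,s)$ the matrix $A_{gs}A_{gs}^*$ differs in relative rank $o(1)$ from a matrix that lies between $(1-o(1))A_gA_g^*$ and $(1+o(1))A_gA_g^*$. Since $0\preceq R_g\preceq I$, we get $\E\|R_g-R_{gs}\|_2^2=o(1)$. Lemma~\ref{lem:angle} yields $\E\|R_g-\frac12I\|_2^2=o(1)$. Thus most $A_g$ have most of their singular values close to $1$, and so are nearly unitary. In (E3), both $g$ and $gf_i$ are uniform, and $\phi(t_i)$ is usually within relative rank $o(1)$ of $A_g^{-1}A_{gf_i}$. This proves Step 2.

\paragraph{Step 3: conclusion.}
The length of $\omega_i$ does not depend on $p$, so $\phi(\omega_i)$ is nearly unitary for most $i$. Replace it by the corresponding unitary matrix, and use $I$ for the remaining $i$. For most equations in (E4), the two sides are now unitary and differ by a term of norm $o(1)$ plus a term of relative rank $o(1)$. They are therefore $o(1)$-close in $\|\cdot\|_2$. Since (E4) includes $\omega_i^2=1$, we can round the eigenvalues to $\pm1$. We obtain Hermitian involutions that satisfy the equations of Corollary~\ref{cor:lin} with average error $o(1)$. Fixing $p$ and then $\delta$ so that this error is below $\delta_0$ completes the proof. \qed

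\section{From Equations to Test Graphs}\label{sec:graphs}

We begin with two facts about representations. For $Z\subseteq V^*$, let $Z^\perp\subseteq V$ be its common kernel.

\begin{lemma}\label{lem:tri}
Let $\{x,y,z\}$ be a triangle of defect $\Delta$. Up to $O(\Delta)$ dimensions, we have $V=W_x\oplus W_y\oplus W_z$, \ $Z_x^\perp=W_y+W_z$, and $Z_x^\perp\cap Z_y^\perp=W_z$.
\end{lemma}

\begin{proof}
The space $W_x+W_y+W_z$ has codimension at most $\Delta$. If $Z_x$ vanishes on a vector $v_x+v_y+v_z$ of this sum, then $v_x$ lies in $(Z_x+Z_y+Z_z)^\perp$, whose dimension is at most $\Delta$. The three claims follow from this and from the symmetric statements for $y$ and $z$.
\end{proof}

The \emph{orthogonality graph} of a set of lines in $\R^3$ joins orthogonal lines. The next lemma adapts a construction of Kochen and Specker~\cite{KS} (see also~\cite{Pit}).

\begin{lemma}\label{lem:ks}
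Every two distinct lines $\xi,\xi'$ in $\R^3$ belong to a finite set of lines with the following property. In every representation of its orthogonality graph, $\dim(W_\xi\cap W_{\xi'})=O(\Delta)$, where $\Delta$ is the total defect of its triangles and the constant depends only on $\xi,\xi'$.
\end{lemma}

\begin{proof}
If the lines are orthogonal, complete them to a triangle and use Lemma~\ref{lem:tri}. Otherwise, represent them by $(\cos\theta,\pm\sin\theta,0)$, with inner product $s\in(0,1)$. Let $\zeta=(x,y,z)$ be a unit vector with $z\ne0$ and
\[ \langle\xi,\zeta\rangle\langle\zeta,\xi'\rangle=x^2\cos^2\theta-y^2\sin^2\theta=s . \]
Then $\xi\times\zeta$, $\xi'\times\zeta$, and $\zeta$ form a triangle, which we add to the set. By Lemma~\ref{lem:tri}, $W_\xi\cap W_{\xi'}$ lies in $W_\zeta$ up to $O(\Delta)$ dimensions. The same holds for $\zeta'=(x,-y,-z)$, so it suffices to prove the lemma for $\zeta,\zeta'$.

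As $y$ decreases from $\sin\theta$ to $0$, the product $\langle\zeta,\zeta'\rangle=2x^2-1$ decreases from $s$ to $s'=(3s-1)/(1+s)$. If $s'\le0$, choose $\zeta\perp\zeta'$. Otherwise choose $y=0$ and repeat. The process stops, because $1/(1-s')=1/(1-s)-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Start from the equations of Theorem~\ref{thm:rank}, and introduce variables $\one$ and $J$ standing for $I$ and $-I$. By naming inverses and prefixes, replace each equation by a \emph{packet} of boundedly many triples $(a,b,c)$, each meaning $ab=c$. Add to every packet the triple $(J,J,\one)$, and then the triples $(a,\one,a)$ and $(\one,a,a)$ for each variable $a$ in it. Use repetitions to give all packets the same size.

Let $e_1,e_2,e_3$ be the standard basis of $\R^3$. Fix a finite set $\mathcal S$ of lines that contains
\[ e_i,\qquad e_i\pm e_j,\qquad\nu=(1,1,1),\qquad\mu=(1,1,-2), \]
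as well as the sets of Lemma~\ref{lem:ks} for all pairs of these. For every triple $(a,b,c)$, take a copy of the orthogonality graph of $\mathcal S$. Give its vertices $e_1-e_2$, $e_2-e_3$, $e_1-e_3$ the names $a_{12}$, $b_{23}$, $c_{13}$. Form $X$ by identifying vertices with the same name, identifying all copies of each $e_i$, and adding the edge $\one_{12}J_{12}$. For each packet, list all triangles of its copies and the triangle $\{\one_{12},J_{12},e_3\}$.

Suppose that the machine halts, and let $(A_a)$ be a solution in orthogonal $t\times t$ matrices. In the copy of $(a,b,c)$, assign to the line $\xi$ the subspace $\{(\xi_1A_cv,\xi_2A_bv,\xi_3v):v\in\R^t\}$. Orthogonal lines get orthogonal subspaces. The vertex $a_{ij}$ always gets the \emph{graph} of $A_a$, by which we mean the set of vectors with $A_av$ in position $i$, $-v$ in position $j$, and $0$ in the third position. So the assignment respects the identifications. The graphs of $I$ and $-I$ are orthogonal, hence the test graph is orthogonal.

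Conversely, take a representation of relative defect at most $\eta$. For a packet whose triangles have total defect $\Delta$, all statements below hold up to $O(\Delta+\eta\dim V)$ dimensions.

Consider one of its copies, and let $\{i,j,k\}=\{1,2,3\}$. By Lemma~\ref{lem:tri},
\[ W_{e_i}\oplus W_{e_j}=Z_{e_k}^\perp=W_{e_i-e_j}\oplus W_{e_i+e_j}. \]
By Lemma~\ref{lem:ks}, these four summands intersect pairwise trivially. So they have the same dimension, and $W_{e_i-e_j}$ is the graph of an isomorphism between $W_{e_j}$ and $W_{e_i}$.

The copy of $(\one,\one,\one)$ belongs to every packet, so its total defect is $O(\eta\dim V)$. We can thus choose, once for all packets, independent subspaces of $W_{e_1},W_{e_2},W_{e_3}$ of a common dimension $d$, with $\dim V-3d=O(\eta\dim V)$. For each vertex $a_{ij}$, let $A_a^{ij}$ be an isomorphism between these subspaces whose graph is closest to $W_{a_{ij}}$. Choose bases in which $A_\one^{12}=A_\one^{23}=I$.

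In the copy of $(a,b,c)$, the triangle $\{e_1-e_2,\nu,\mu\}$ shows that $Z_\nu^\perp\cap W_{e_3}$ lies in $W_\mu\cap W_{e_3}$, which is trivial by Lemma~\ref{lem:ks}. Hence $\dim Z_\nu^\perp\le2d$. This space contains $W_{a_{12}}$, $W_{b_{23}}$, and $W_{c_{13}}$, and the first two already span $2d$ dimensions. So the third lies in their sum, which means that
\[ A_a^{12}A_b^{23}=A_c^{13}. \]
The triples $(a,\one,a)$ and $(\one,a,a)$ give $A_a^{12}=A_a^{13}=A_a^{23}$. Put $A_a=A_a^{13}$. The triangle $\{\one_{12},J_{12},e_3\}$ shows that $A_J-I$ is injective, and $A_J^2=I$ then gives $A_J=-I$.

Consequently, the invertible matrices $A_a$ satisfy the original equation of the packet up to rank $O(\Delta+\eta\dim V)$. Averaging over the packets gives relative error $O(\eta)$. For a sufficiently small constant $\eta$, Theorem~\ref{thm:rank} implies that the machine halts.
\end{proof}

\section{Index Coding on Quasi-Line Graphs}\label{sec:quasi}

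For $k\ge1$ and $n\ge2k+2$, the \emph{web} $C_n^k$ has vertex set $\Z/n$, with two vertices adjacent if their circular distance is at most $k$. The complement of a quasi-line graph $G$ is near-bipartite, so Shepherd's theorem on such graphs~\cite{Shepherd} applies. In terms of $G$, it says that the convex hull of the cliques is described by nonnegativity and by inequalities of the form
\[ \sum_i\frac{x(A_i)}{k_i+1}+x(S)\le1 . \]
Here $A_i$ induces a web $C_{n_i}^{k_i}$, the set $S$ is independent, and the sets $A_i$ and $S$ are disjoint with no edges between them.

\begin{proof}[Proof of Theorem~\ref{thm:quasi}]
A fractional clique cover gives a linear code over every field, so $\beta\le\beta_\F\le\overline\chi_f$. Applying the above description to constant vectors shows that $\overline\chi_f(G)=\sum_in_i/(k_i+1)+|S|$ for one of the inequalities. We show that every code has at least this rate.

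Let the messages be independent and uniform, each of entropy $1$. Let $r(A)$ be the entropy of the broadcast given the messages outside $A$. Then $r$ is monotone, submodular, and bounded by the rate, and $r(\emptyset)=0$. By decodability, $r(A\cup\{v\})=r(A)+1$ whenever $v\notin A$ has no neighbor in $A$.

Consider one web $C_n^k$, and let $A$ be the union of the preceding webs. Let $f(s)$ be the average of $r(A\cup I)-r(A)$ over the intervals $I$ of $s$ vertices in the web. By submodularity $f$ is concave, and $f(1)=1$. The vertex $n-k$ has no neighbor in $\{1,\dots,n-2k-1\}$, so $f(n-k)\ge f(n-2k-1)+1$. By concavity, the average slope of $f$ on $[1,n-k]$ is at least $1/(k+1)$, hence $f(n-k)\ge n/(k+1)$. Thus the web adds at least $n/(k+1)$ to $r$, as in~\cite{BKL13}. Each vertex of $S$ adds $1$, and the bound follows.

Finally, a clique of maximum weight can be found in polynomial time, because the complement of each neighborhood is bipartite. This is the separation problem for the dual of the linear program defining $\overline\chi_f$, so the ellipsoid method computes $\overline\chi_f(G)$ in polynomial time.
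\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Alon} N.~Alon. Explicit expanders of every degree and size. \emph{Combinatorica}, 41, 2021.
\bibitem{AFWZ} N.~Alon, U.~Feige, A.~Wigderson, and D.~Zuckerman. Derandomized graph products. \emph{Comput. Complexity}, 5, 1995.
\bibitem{BBJK} Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol. Index coding with side information. \emph{IEEE Trans. Inform. Theory}, 57, 2011.
\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao. The Brascamp--Lieb inequalities: finiteness, structure and extremals. \emph{Geom. Funct. Anal.}, 17, 2008.
\bibitem{BK} Y.~Birk and T.~Kol. Coding on demand by an informed source (ISCOD) for efficient broadcast of different supplemental data to caching clients. \emph{IEEE Trans. Inform. Theory}, 52, 2006.
\bibitem{BKL11} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky. Lexicographic products and the power of non-linear network coding. In \emph{Proc. FOCS}, 2011.
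\bibitem{BKL13} A.~Blasiak, R.~Kleinberg, and E.~Lubetzky. Broadcasting with side information: Bounding and approximating the broadcast rate. \emph{IEEE Trans. Inform. Theory}, 59, 2013.
\bibitem{BC} B.~Bukh and C.~Cox. On a fractional version of Haemers' bound. \emph{IEEE Trans. Inform. Theory}, 65, 2019.
\bibitem{CH23} D.~Chawin and I.~Haviv. Improved NP-hardness of approximation for orthogonality dimension and minrank. \emph{SIAM J. Discret. Math.}, 37, 2023.
\bibitem{CH24} D.~Chawin and I.~Haviv. Improved approximation algorithms for index coding. arXiv:2408.08382, 2024.
\bibitem{Chen} R.~Chen. Undecidability of bag query containment and unconditional linear information inequalities. arXiv:2612.24918, 2026.
\bibitem{CM} R.~Cleve and R.~Mittal. Characterization of binary constraint system games. In \emph{Proc. ICALP}, 2014.
\bibitem{DH} Z.~Dvir and G.~Hu. Sylvester--Gallai for arrangements of subspaces. \emph{Discrete Comput. Geom.}, 56, 2016.
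\bibitem{DJ} J.~Dymara and T.~Januszkiewicz. Cohomology of buildings and their automorphism groups. \emph{Invent. Math.}, 150, 2002.
\bibitem{EJ} M.~Ershov and A.~Jaikin-Zapirain. Property (T) for noncommutative universal lattices. \emph{Invent. Math.}, 179, 2010.
\bibitem{Forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. Syst. Sci.}, 65, 2002.
\bibitem{Jafar} S.~A. Jafar. Topological interference management through index coding. \emph{IEEE Trans. Inform. Theory}, 60, 2014.
\bibitem{MIP} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen. $\mathrm{MIP}^*=\mathrm{RE}$. arXiv:2001.04383, 2020.
\bibitem{Kassabov} M.~Kassabov. Universal lattices and unbounded rank expanders. \emph{Invent. Math.}, 170, 2007.
\bibitem{KS} S.~Kochen and E.~P. Specker. The problem of hidden variables in quantum mechanics. \emph{J. Math. Mech.}, 17, 1967.
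\bibitem{KY} L.~K\"uhne and G.~Yashfe. On entropic and almost multilinear representability of matroids. arXiv:2206.03465, 2022.
\bibitem{LS} M.~Langberg and A.~Sprintson. On the hardness of approximating the network coding capacity. \emph{IEEE Trans. Inform. Theory}, 57, 2011.
\bibitem{Nayak} A.~Nayak. Optimal lower bounds for quantum automata and random access codes. In \emph{Proc. FOCS}, 1999.
\bibitem{Pit} I.~Pitowsky. Infinite and finite Gleason's theorems and the logic of indeterminacy. \emph{J. Math. Phys.}, 39, 1998.
\bibitem{Shepherd} F.~B. Shepherd. Applying Lehman's theorems to packing problems. \emph{Math. Program.}, 71, 1995.
\bibitem{Zuck} D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing}, 3, 2007.
\bibitem{LIN1} \emph{$\mathrm{LIN\text{-}MIP}^*=\mathrm{RE}$}. Preprint, arXiv:2612.47621.
\bibitem{LIN2} \emph{$\mathrm{LIN\text{-}MIP}^*=\mathrm{RE}$ with perfect completeness and optimal communication}. Preprint, arXiv:2612.47756.
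\bibitem{NLS} \emph{Non-linear-sofic groups exist}. Preprint, arXiv:2612.48686.
\bibitem{Gauss} \emph{The uncomputability of Gaussian network capacity}. Preprint, arXiv:2612.51166.
\end{thebibliography}
\end{document}
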